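\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{A short route to the random dynamics of\\ planar second grade fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shang's theorems on second grade fluids with linear multiplicative noise in a bounded planar domain: the solutions form a continuous random dynamical system, this system is differentiable in the initial value, and it has random attractors that are upper semi-continuous in the noise intensity. The proof uses Duhamel's formula for the potential vorticity. This formula shows that the flow multiplies the defect of strong convergence of a weakly convergent sequence by an explicit scalar, and continuity and all the compactness statements follow. Differentiability is obtained on the whole phase space, without extra regularity of the data.
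\end{abstract}

\section{Introduction}

Second grade fluids are among the simplest non-Newtonian fluids of differential type. We study their motion under a linear multiplicative noise:
\begin{equation}\label{model}
\left\{
\begin{aligned}
&d(u-\alpha\Delta u)+\big(-\nu\Delta u+\curl(u-\alpha\Delta u)\times u+\nabla\mathfrak P\big)\,dt\\
&\qquad\qquad=F(u)\,dt+\epsilon\,(u-\alpha\Delta u)\circ dW\quad\text{in }\OO,\\
&\operatorname{div}u=0,\qquad u|_{\partial\OO}=0,\qquad u(0)=f.
\end{aligned}
\right.
\end{equation}
The domain $\OO\subset\R^2$ is bounded and of class $C^{3,1}$, and it may have holes. The constants $\alpha,\nu$ are positive, $\epsilon$ is real, and $W$ is a real two-sided Brownian motion. For a scalar $q$ we write $q\times u=q\,(-u_2,u_1)$. For the deterministic and stochastic well-posedness theory see \cite{CG} and \cite{RS}.

Shang \cite[Theorems 3.2--3.4]{S} obtained three results for \eqref{model} in the phase space $\W$ of solenoidal $H^3$ fields vanishing on $\partial\OO$. The solutions generate a continuous cocycle $\varphi^\epsilon$. As a map into $H^1$, this cocycle is continuously differentiable at initial values in $H^4$. If $F$ has a small Lipschitz constant, there is a random attractor, which is upper semi-continuous as $\epsilon\to0$. The difficulty is that \eqref{model} does not smooth its data. The proofs in \cite{S} use Galerkin approximations in a special basis, an $H^3$ energy equality obtained by time reversal as in Moise, Rosa and Wang \cite{MRW}, propagation of $H^4$ regularity, and two abstract theorems on random attractors.

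Our aim is to prove the three results without these tools. Up to a scalar factor, the potential vorticity $\curl(u-\alpha\Delta u)$ is transported by an area-preserving flow, with a source term of lower order. Transport is an isometry of $L^2$, and the contribution of the source is compact. Therefore, whenever $f_n\rightharpoonup f$ weakly in $\W$,
\begin{equation}\label{idea}
\limsup_{n}|\varphi^\epsilon(t,f_n,\omega)-\varphi^\epsilon(t,f,\omega)|_\W
=e^{-\nu t/\alpha+\epsilon\omega(t)}\limsup_n|f_n-f|_\W .
\end{equation}
This identity persists when the time and the noise path vary with $n$. For strongly convergent data it gives continuity. Over long time intervals it gives a single compactness statement, from which the existence, measurability and upper semi-continuity of the attractor are read off.

For differentiability, we write the difference of two solutions exactly as $\Lambda(f_1,f_2)(f_1-f_2)$, where $\Lambda$ comes from a linear Volterra equation and is continuous. No remainder has to be estimated. The resulting map is $C^1$ from all of $\W$ into $H^2$; differentiability on the whole phase space was left open in \cite{S}.

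Several ingredients have earlier sources. The closest work is that of Paicu and Raugel \cite{PR}, who use the transport equation and the Lagrangian approach to obtain well-posedness and a global attractor for the deterministic problem on the torus; see also \cite{PRR} and, for the Lagrangian flow, \cite{Sh}. Splitting a solution into a decaying part and a compact part is classical \cite{H}. Our fixed point argument, with bounds in a strong norm and contraction in a weak one, follows the scheme used for the Euler-$\alpha$ equations in \cite{LNTZ}. Domains with holes are treated in \cite{BI} by tracking circulations; here we store the circulations as constant vorticities in the holes. Removing the noise by an exponential factor is standard \cite{CF}. So is the description of an attractor by complete trajectories \cite{CV}, which is combined with an enstrophy equality for the damped Euler system in \cite{CIZ}. The recurrence argument for uniqueness goes back to \cite{C}. What we add is the reduction of the whole theory to \eqref{idea} and to the operator $\Lambda$. Beyond textbook analysis and It\^o's formula, the only result we quote is the regularity theorem for the stationary Stokes problem.

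Section 2 sets up the spaces and the linear transport equation, and Section 3 states the theorems. Sections 4, 5 and 6 prove them in turn. The letter $C$ denotes constants that may change from one occurrence to the next.

\section{Preliminaries}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and set $((u,v))=(\nabla u,\nabla v)$ and $\|u\|=|\nabla u|$. Let $\mathcal C$ be the space of smooth solenoidal fields with compact support in $\OO$, and let $\V$ be its closure in $H^1$, with
\[
(u,v)_\V=(u,v)+\alpha((u,v)).
\]
Put $\U=\V\cap H^2(\OO)^2$ and $\W=\V\cap H^3(\OO)^2$, with the $H^2$ and $H^3$ topologies. Let $\PP$ be the best constant in Poincar\'e's inequality $|v|\le\PP\|v\|$ on $\V$. Then
\begin{equation}\label{poincare}
|v|^2\le\frac{\PP^2}{\PP^2+\alpha}|v|_\V^2,\qquad \|v\|^2\ge\frac1{\PP^2+\alpha}|v|_\V^2 .
\end{equation}
By Sobolev's and Rellich's theorems, $\U\subset L^\infty$, the embedding $\W\subset\U$ is compact, and
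\begin{equation}\label{interp}
\|u\|_{C^1(\overline\OO)}^2\le C\|u\|_{H^{5/2}}^2\le C\|u\|_{H^2}\|u\|_{H^3}.
\end{equation}
We quote the following form of Stokes regularity, from \cite[Chapter I, \S2]{T} or \cite[Theorem IV.6.1]{G}. \emph{If $k\in\{0,1\}$ and $m\in H^k(\OO)^2$, the unique $u\in\V$ with $(u,\phi)_\V=(m,\phi)$ for all $\phi\in\V$ satisfies}
\begin{equation}\label{stokes}
\|u\|_{H^{k+2}}\le C\|m\|_{H^k}.
\end{equation}

Next we introduce the space of vorticities. Let
\[
\D=\{\psi\in C_c^\infty(\R^2):\operatorname{supp}\nabla\psi\subset\OO\},\qquad \rot\psi=(\partial_2\psi,-\partial_1\psi).
\]
Every field in $\mathcal C$ has a stream function on $\R^2$, so $\rot:\D\to\mathcal C$ is a bijection. Fix an open disc $B\supset\overline\OO$; then $\D\subset C_c^\infty(B)$. Let $L$ be the closure of $\D$ in $L^2(\R^2)$, and let $Y$ be its closure in $H^1_0(B)$, with norm $|\nabla\psi|$. Extending functions by zero, we have $L^2(\OO)\subset L$. The embeddings $Y\subset L\subset Y^*$ are dense and compact, and $\|\cdot\|_*$ denotes the norm of $Y^*$. When $\OO$ is simply connected, these spaces are just $H^1_0(\OO)\subset L^2(\OO)\subset H^{-1}(\OO)$.

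\begin{lem}\label{biot}
The relation
\[
(K\ell,\rot\psi)_\V=\langle\ell,\psi\rangle,\qquad\psi\in\D,
\]
defines a bounded operator $K:Y^*\to\U$, which restricts to an isomorphism $K:L\to\W$. For $u\in\W$ we have $K^{-1}u=\curl(u-\alpha\Delta u)$ in $\OO$.
\end{lem}

\begin{proof}
By Riesz's theorem, $\langle\ell,\psi\rangle=(\rot\chi,\rot\psi)$ for some $\chi\in Y$ with $|\nabla\chi|=\|\ell\|_*$. Thus \eqref{stokes} with $k=0$ and $m=\rot\chi$ gives the first claim. The operator $K$ is injective because $\D$ is dense in $Y$. If $\ell\in L$, we may instead take for $\chi$ the solution of $-\Delta\chi=\ell$ in $H^2(B)\cap H^1_0(B)$. Then \eqref{stokes} with $k=1$ shows that $K:L\to\W$ is bounded.

Given $u\in\W$, extend $u-\alpha\Delta u$ to a field $m\in H^1(\R^2)^2$. For $\psi\in\D$ we have $(u,\rot\psi)_\V=(m,\rot\psi)=(\curl m,\psi)$. Hence $u=Kq$, where $q$ is the orthogonal projection of $\curl m$ onto $L$. Finally $q=\curl m$ in $\OO$, since $L^2(\OO)\subset L$.
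\end{proof}

From now on $\W$ carries the norm $|u|_\W=|K^{-1}u|$. It is equivalent to the $H^3$ norm, and for simply connected $\OO$ it is the norm used in \cite{S}.

We turn to linear transport. For a bounded field $b$ and $\xi\in L$, define $b\cdot\nabla\xi\in Y^*$ by $\langle b\cdot\nabla\xi,\psi\rangle=-(\xi,b\cdot\nabla\psi)$. Then
\begin{equation}\label{product}
\|b\cdot\nabla\xi\|_*\le\|b\|_\infty|\xi| .
\end{equation}
Fix $T>0$ and let $\mathcal B=C([0,T];\V\cap C^1(\overline\OO)^2)$. By \eqref{interp}, every weakly continuous map $[0,T]\to\W$ belongs to $\mathcal B$.

A field $b\in\mathcal B$ vanishes on $\partial\OO$, so its extension by zero is Lipschitz in $x$. Let $X_{t,s}(x)$ be the position at time $t$ of the particle that moves with $b$ and is at $x$ at time $s$. The flow fixes every point outside $\OO$. Inside $\OO$ it is $C^1$ in $(t,s,x)$, has Jacobian one, and satisfies $|\nabla X_{t,s}|\le e^{T\|\nabla b\|_\infty}$. By Gronwall's inequality it is continuous in $(t,s,b)$, uniformly in $x$.

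If $\psi\in\D$, then $\psi\circ X_{t,s}$ is a $C^1_c$ function whose gradient is supported in $\OO$, so it lies in $Y$ by mollification. Composition with $X_{t,s}$ is therefore bounded on $Y$ and isometric on $L$. Define $U_b(t,s)$ on $Y^*$ by
\[
\langle U_b(t,s)\ell,\psi\rangle=\langle\ell,\psi\circ X_{t,s}\rangle .
\]
For $\xi\in L$, a change of variables gives $U_b(t,s)\xi=\xi\circ X_{s,t}$.

\begin{lem}\label{transport}
\emph{(i)} The operator $U_b(t,s)$ is an isometry of $L$, and its norm on $Y^*$ is at most $e^{T\|\nabla b\|_\infty}$. In each of these two spaces, $U_b(t,s)\xi$ is jointly continuous in $(t,s,b,\xi)$.

\emph{(ii)} Let $h\in C([0,T];Y^*)$. Suppose that $\xi:[0,T]\to L$ is weakly continuous and that $\xi'+b\cdot\nabla\xi=h$ holds when tested with any $\psi\in Y$. Then
\begin{equation}\label{duhamel}
\xi(t)=U_b(t,0)\xi(0)+\int_0^tU_b(t,s)h(s)\,ds .
\end{equation}
Conversely, if $\xi(0)\in L$ and $h\in C([0,T];L)$, then \eqref{duhamel} defines a solution in $C([0,T];L)$.
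\end{lem}

\begin{proof}
(i) The bounds follow from those on the flow. For fixed $\xi\in\D$, continuity in $L$ follows from the uniform continuity of $\xi$. The bounds and the density of $\D$ in $L$ and in $Y^*$ give the general case.

(ii) Fix $t$ and $\psi\in\D$, and put $\Psi(s)=\psi\circ X_{t,s}$. Then $\Psi\in C^1([0,t];L)\cap C([0,t];Y)$, and $\Psi'+b\cdot\nabla\Psi=0$ because $\Psi$ is constant along trajectories. The increment of $(\xi,\Psi)$ between $s$ and $s+\tau$ is
\[
\big(\xi(s+\tau),\Psi(s+\tau)-\Psi(s)\big)+\big(\xi(s+\tau)-\xi(s),\Psi(s)\big).
\]
Dividing by $\tau$ and letting $\tau\to0$, we find
\[
(\xi,\Psi)'=(\xi,\Psi'+b\cdot\nabla\Psi)+\langle h,\Psi\rangle=\langle h,\Psi\rangle .
\]
Integration over $[0,t]$ gives \eqref{duhamel}. For the converse, test \eqref{duhamel} with $\psi\in\D$ and differentiate in $t$, using $\partial_t(\psi\circ X_{t,s})=(b(t)\cdot\nabla\psi)\circ X_{t,s}$. The integrated equation extends to $\psi\in Y$ by density.
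\end{proof}

Finally we fix the probabilistic vocabulary. Let $\Omega=\{\omega\in C(\R):\omega(0)=0\}$, with locally uniform convergence and the Wiener measure $P$ on the completed Borel $\sigma$-algebra. Put $W(t,\omega)=\omega(t)$, $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ and $\|\omega\|_T=\sup_{[0,T]}|\omega|$. For subsets of $\W$, let
\[
d(A,A')=\sup_{x\in A}\inf_{y\in A'}|x-y|_\W,\qquad d(A)=\sup_{x\in A}|x|_\W .
\]

\begin{dfn}
A \emph{continuous random dynamical system} is a measurable map $\varphi:\R^+\times\W\times\Omega\to\W$, continuous in its first two variables, such that $\varphi(0,f,\omega)=f$ and $\varphi(t+s,f,\omega)=\varphi(t,\varphi(s,f,\omega),\theta_s\omega)$ for all $t,s,f,\omega$.

A family of nonempty sets $D(\omega)\subset\W$ is a \emph{random set} if $d(\{x\},D(\cdot))$ is measurable for each $x$. It is \emph{tempered} if, almost surely, $e^{-\beta t}d(D(\theta_{-t}\omega))\to0$ as $t\to\infty$ for all $\beta>0$.

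The system is \emph{asymptotically compact} if, for every bounded tempered $D$ and almost every $\omega$, the sequence $\varphi(t_n,f_n,\theta_{-t_n}\omega)$ is precompact whenever $t_n\to\infty$ and $f_n\in D(\theta_{-t_n}\omega)$.

A \emph{random attractor} is a random compact set $\A$ such that, almost surely, $\varphi(t,\A(\omega),\omega)=\A(\theta_t\omega)$ for all $t\ge0$, and such that for every bounded tempered $D$, almost surely,
\[
d\big(\varphi(t,D(\theta_{-t}\omega),\theta_{-t}\omega),\A(\omega)\big)\to0\qquad(t\to\infty).
\]
\end{dfn}

\section{Hypotheses and main results}

The hypotheses on the force $F:\V\to\V$ are those of \cite{S}.

\medskip
\noindent{\bf(F1)} $F$ is Lipschitz, with constant $C_F$.

\noindent{\bf(F2)} $F$ is continuously Fr\'echet differentiable.

\noindent{\bf(F3)} $F$ satisfies {\bf(F1)} with $C_F<\nu/\PP^2$.

\begin{dfn}
A \emph{solution} of \eqref{model} is a process $u$, adapted to the augmented filtration of $(W(t))_{t\ge0}$ and weakly continuous in $\W$ (hence continuous in $\V$), with the following properties. It belongs to $L^2(\Omega\times[0,T];\W)$ for all $T$, it satisfies $u(0)=f$, and for each $\phi\in\W$,
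\begin{equation}\label{spde}
d(u,\phi)_\V+\big[\nu((u,\phi))+(\curl(u-\alpha\Delta u)\times u,\phi)\big]dt=(F(u),\phi)\,dt+\epsilon(u,\phi)_\V\circ dW .
\end{equation}
\end{dfn}

\begin{thm}\label{thm1}
Under {\bf(F1)}, problem \eqref{model} has a unique solution for each $f\in\W$. These solutions have versions $\varphi^\epsilon(t,f,\omega)$ that form a continuous random dynamical system on $\W$.
\end{thm}

\begin{thm}\label{thm2}
Under {\bf(F1)} and {\bf(F2)}, for all $t\ge0$ and $\omega\in\Omega$ the map $\varphi^\epsilon(t,\cdot,\omega):\W\to\U$ is continuously Fr\'echet differentiable on all of $\W$. In particular, the same is true with $\V$ as the target space.
\end{thm}

\begin{thm}\label{thm3}
Under {\bf(F3)}, the system $\varphi^\epsilon$ is asymptotically compact and has a unique random attractor $\A^\epsilon$. The set $\A^0$ is the global attractor of the deterministic equation. Almost surely, for every $\epsilon_0\in\R$, and in particular for $\epsilon_0=0$,
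\[
d\big(\A^\epsilon(\omega),\A^{\epsilon_0}(\omega)\big)\to0\qquad\text{as }\epsilon\to\epsilon_0 .
\]
\end{thm}

\begin{remark}
In \cite[(2.1)]{S} the inequality defining $\PP$ is printed with $|v|_\V$ in place of $\|v\|$. The formulas actually used there are \eqref{poincare}, so the constant in {\bf(F3)} is the same as ours. The threshold cannot be raised. On a disc, the first Stokes eigenfield $e_1$ is a circular flow with $-\Delta e_1=\PP^{-2}e_1$, and its nonlinear term is a gradient. For $F(u)=cu$ with $c>\nu/\PP^2$, the solution starting at $e_1$ is $e^{\mu t+\epsilon W(t)}e_1$ with $\mu>0$, so no attractor exists.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

We work with an arbitrary path $\eta\in\Omega$, and substitute $\eta=\epsilon\omega$ at the end. An \emph{$\eta$-solution} on a time interval is a weakly continuous $\W$-valued function $u$ such that $v=e^{-\eta}u$ satisfies
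\begin{equation}\label{path}
\frac d{dt}(v,\phi)_\V+\nu((v,\phi))+(\curl(v-\alpha\Delta v)\times u,\phi)=e^{-\eta}(F(u),\phi),\qquad\phi\in\V .
\end{equation}
Set
\[
\gamma=\nu/\alpha,\qquad E(t)=e^{\gamma t-\eta(t)},\qquad g(u)=\curl(\gamma u+F(u)),\qquad\xi=EK^{-1}u .
\]
By {\bf(F1)}, the map $g:\V\to L$ is Lipschitz. In particular $|g(u)|\le|g(0)|+\kappa|u|_\W$ for some $\kappa>0$.

It suffices to test \eqref{path} with $\phi=\rot\psi$, $\psi\in\D$. For such $\phi$,
\[
\nu((v,\phi))=\gamma(v,\phi)_\V-\gamma(v,\phi),\qquad(q\times u,\phi)=-(q,u\cdot\nabla\psi),
\]
and $(\gamma u+F(u),\phi)=(g(u),\psi)$, because elements of $\V$ vanish on $\partial\OO$. Since $(\xi,\psi)=e^{\gamma t}(v,\phi)_\V$, equation \eqref{path} is equivalent to
\begin{equation}\label{vort}
\xi'+u\cdot\nabla\xi=E\,g(u).
\end{equation}
By Lemma \ref{transport}, a weakly continuous $u:[0,T]\to\W$ is thus an $\eta$-solution with $u(0)=f$ if and only if $u=\T u$, where
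\begin{equation}\label{fixed}
E(t)K^{-1}(\T u)(t)=U_u(t,0)K^{-1}f+\int_0^tE(s)U_u(t,s)g(u(s))\,ds .
\end{equation}

\begin{prp}\label{exist}
Assume {\bf(F1)}. For all $f\in\W$, $\eta\in\Omega$ and $T>0$ there is exactly one $\eta$-solution on $[0,T]$ with $u(0)=f$. It belongs to $C([0,T];\W)$ and satisfies
\begin{equation}\label{bound}
E(t)|u(t)|_\W\le Re^{\kappa t},\qquad\text{where } R=|f|_\W+|g(0)|\int_0^TE(s)\,ds .
\end{equation}
The solutions $u_1,u_2$ with data $(f_1,\eta_1)$ and $(f_2,\eta_2)$ satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}|u_1-u_2|_\U\le C\big(\|K^{-1}(f_1-f_2)\|_*+\|\eta_1-\eta_2\|_T\big),
\end{equation}
where $C$ depends only on $T$ and on bounds for $|f_i|_\W$ and $\|\eta_i\|_T$.
\end{prp}

\begin{proof}
Let $\mathcal X$ be the set of $u\in C([0,T];\U)$ that take values in $\W$ and satisfy \eqref{bound}. It is closed in $C([0,T];\U)$, since balls of $\W$ are weakly compact, and its elements are weakly continuous in $\W$. Because $U_u$ is an isometry, \eqref{fixed} gives
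\[
E(t)|\T u(t)|_\W\le R+\kappa\int_0^tE(s)|u(s)|_\W\,ds .
\]
Hence $\T$ maps $\mathcal X$ into $\mathcal X\cap C([0,T];\W)$. By Gronwall's inequality, every solution lies in $\mathcal X$.

Now take two sets of data, marked by an index $i=1,2$, and any $u_i\in\mathcal X_i$. Put $\xi_i=E_iK^{-1}\T_iu_i$, so that $\xi_i'+u_i\cdot\nabla\xi_i=E_ig(u_i)$. Then $\delta=\xi_1-\xi_2$ solves
\begin{equation}\label{diff}
\delta'+u_1\cdot\nabla\delta=-(u_1-u_2)\cdot\nabla\xi_2+E_1g(u_1)-E_2g(u_2).
\end{equation}
By \eqref{product} and $\U\subset L^\infty$, the right side is continuous in $Y^*$, with norm at most $C(|u_1-u_2|_\U+\|\eta_1-\eta_2\|_T)$. We estimate $\|\delta\|_*$ by Lemma \ref{transport} and apply $K:Y^*\to\U$. This gives
\[
|\T_1u_1(t)-\T_2u_2(t)|_\U\le C\Big(\|K^{-1}(f_1-f_2)\|_*+\|\eta_1-\eta_2\|_T+\int_0^t|u_1-u_2|_\U\,ds\Big).
\]
For equal data, this shows that $\T$ is a contraction of $\mathcal X$ in the norm $\sup_te^{-2Ct}|u(t)|_\U$. For two solutions, it yields \eqref{lip} by Gronwall's inequality.
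\end{proof}

Denote this solution by $S(t,f,\eta)$. If $u$ is an $\eta$-solution, then $u(s+\cdot)$ is a $\theta_s\eta$-solution, because \eqref{path} is unaffected by adding a constant to $\eta$. By uniqueness, every $\eta$-solution on $[s,s+t]$ satisfies
\begin{equation}\label{cocycle}
u(s+t)=S(t,u(s),\theta_s\eta).
\end{equation}
The next proposition is the key step.

\begin{prp}\label{defect}
Assume {\bf(F1)}. Let $t_n\to t$, let $\eta_n\to\eta$ in $\Omega$, and let $f_n\rightharpoonup f$ weakly in $\W$. Then $S(t_n,f_n,\eta_n)\rightharpoonup S(t,f,\eta)$ weakly in $\W$, and
\begin{equation}\label{key}
\limsup_n|S(t_n,f_n,\eta_n)-S(t,f,\eta)|_\W=e^{-\gamma t+\eta(t)}\limsup_n|f_n-f|_\W .
\end{equation}
\end{prp}

\begin{proof}
Let $u_n,u$ be the solutions, and fix $T>\sup_nt_n$. Since $L\subset Y^*$ is compact, $K^{-1}f_n\to K^{-1}f$ in $Y^*$. By \eqref{bound} and \eqref{lip}, the $u_n$ are uniformly bounded in $\W$ and converge to $u$ in $C([0,T];\U)$. This proves the weak convergence. It also gives $g(u_n)\to g(u)$ in $C([0,T];L)$ and, by \eqref{interp}, $u_n\to u$ in $\mathcal B$.

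In formula \eqref{fixed} for $u_n(t_n)$, write $f_n=f+(f_n-f)$. By Lemma \ref{transport}(i) and dominated convergence, the term containing $f$ and the integral both converge strongly in $L$ to the corresponding terms for $u(t)$. As $E_n(t_n)\to E(t)$, we obtain
\[
E(t)K^{-1}\big(u_n(t_n)-u(t)\big)=U_{u_n}(t_n,0)K^{-1}(f_n-f)+o(1)\qquad\text{in }L .
\]
Taking norms gives \eqref{key}, because $U_{u_n}(t_n,0)$ is an isometry.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Define
\[
\varphi^\epsilon(t,f,\omega)=S(t,f,\epsilon\omega).
\]
By \eqref{key}, $S$ is jointly continuous on $\R^+\times\W\times\Omega$, and hence measurable. The cocycle identity is \eqref{cocycle}. The process $\varphi^\epsilon(\cdot,f,\cdot)$ is adapted, since $S(t,f,\eta)$ is a continuous function of $\eta|_{[0,t]}$. By \eqref{bound}, its $\W$ norm on $[0,T]$ is at most $C(1+|f|_\W)e^{2|\epsilon|\|\omega\|_T}$, with $C$ deterministic, and this bound is square integrable.

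For an adapted process that is weakly continuous in $\W$, the Stratonovich product rule with the factors $e^{\mp\epsilon W}$ turns \eqref{spde} into \eqref{path} with $\eta=\epsilon\omega$, and conversely. We apply this to a countable set of $\phi\in\W$ that is dense in $\V$. It follows that $\varphi^\epsilon$ solves \eqref{model}, and that almost every path of any other solution is an $\epsilon\omega$-solution. Uniqueness now follows from Proposition \ref{exist}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Fix $\eta=\epsilon\omega$ and $T>0$; the case $T=0$ is trivial. For $f_1,f_2\in\W$, let $u_i=S(\cdot,f_i,\eta)$ and $\delta=EK^{-1}(u_1-u_2)$. By {\bf(F2)}, $g\in C^1(\V,L)$. Hence \eqref{diff} can be written as $\delta'+u_1\cdot\nabla\delta=N(t)\delta$, where
\[
N(t)\ell=-(K\ell)\cdot\nabla\big(K^{-1}u_2(t)\big)+\int_0^1Dg\big(u_2(t)+r(u_1(t)-u_2(t))\big)K\ell\,dr .
\]
By \eqref{product} and Lemma \ref{biot}, $N(t)$ is a bounded operator on $Y^*$. By the continuity of $S$ and of $Dg$, it is continuous in operator norm as a function of $(t,f_1,f_2)$. According to Lemma \ref{transport}(ii), $\delta$ solves the linear Volterra equation
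\begin{equation}\label{volterra}
z(t)=U_{u_1}(t,0)\ell+\int_0^tU_{u_1}(t,s)N(s)z(s)\,ds
\end{equation}
with $\ell=K^{-1}(f_1-f_2)$.

Consider \eqref{volterra} for an arbitrary $\ell\in Y^*$. Its unique solution in $C([0,T];Y^*)$ is the series $\sum_{k\ge0}z_k$, where
\[
z_0(t)=U_{u_1}(t,0)\ell,\qquad z_{k+1}(t)=\int_0^tU_{u_1}(t,s)N(s)z_k(s)\,ds .
\]
Indeed, for $f_1,f_2$ in a bounded set we have $\|z_k(t)\|_*\le C^{k+1}t^k\|\ell\|_*/k!$, and uniqueness follows from Gronwall's inequality. By Lemma \ref{transport}(i) and induction, each $z_k(t)$ is jointly continuous in $(t,f_1,f_2,\ell)$. Therefore $z(T)=Z(f_1,f_2)\ell$ is linear in $\ell$ and jointly continuous in $(f_1,f_2,\ell)$.

The unit ball of $L$ is compact in $Y^*$, so the continuity in $(f_1,f_2)$ is uniform for $\ell$ in this ball. Thus $Z$ is continuous in the norm of $\mathcal L(L,Y^*)$, and
\[
\Lambda(f_1,f_2)=E(T)^{-1}KZ(f_1,f_2)K^{-1}
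\]
is continuous from $\W\times\W$ to $\mathcal L(\W,\U)$. By construction,
\[
S(T,f_1,\eta)-S(T,f_2,\eta)=\Lambda(f_1,f_2)(f_1-f_2).
\]
Letting $f_1\to f_2=f$, we see that $S(T,\cdot,\eta):\W\to\U$ is Fr\'echet differentiable at every $f$. Its derivative is $\Lambda(f,f)$, which is continuous in $f$.\qed

\section{Proof of Theorem \ref{thm3}}

In this section we assume {\bf(F3)} and put
\[
\lambda=\frac{\nu-\PP^2C_F}{\PP^2+\alpha}\in(0,\gamma),\qquad w_\eta(t)=e^{\lambda t-\eta(t)} .
\]

\begin{lem}\label{dissip}
There is a constant $C_0$, independent of $\eta$, $s$ and $t$, such that every $\eta$-solution on $[s,t]$ satisfies
\begin{equation}\label{diss}
w_\eta(t)|u(t)|_\W\le C_0\Big(w_\eta(s)|u(s)|_\W+\int_s^tw_\eta(r)\,dr\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $J$ denote the bracket on the right of \eqref{diss}. Since $\xi$ is continuous in $L$, \eqref{vort} shows that it is $C^1$ in $Y^*$. Thus $v=e^{-\gamma t}K\xi$ is $C^1$ in $\V$, and we may take $\phi=v$ in \eqref{path}. The nonlinear term vanishes because $u$ is parallel to $v$. By \eqref{poincare} and {\bf(F1)},
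\[
\frac12\frac d{dt}|v|_\V^2=-\nu\|v\|^2+e^{-\eta}(F(u),v)\le-\lambda|v|_\V^2+e^{-\eta}|F(0)|\,|v|_\V .
\]
Hence $w_\eta(r)|u(r)|_\V=e^{\lambda r}|v(r)|_\V\le CJ$ for $s\le r\le t$.

Now take norms in \eqref{fixed}, started at time $s$. Using $E(r)=e^{(\gamma-\lambda)r}w_\eta(r)$ and $|g(u)|\le C(1+|u|_\V)$, we get
\[
w_\eta(t)|u(t)|_\W\le w_\eta(s)|u(s)|_\W+C\int_s^te^{-(\gamma-\lambda)(t-r)}w_\eta(r)\big(1+|u(r)|_\V\big)\,dr\le C_0J .\qedhere
\]
\end{proof}

Let $\Omega_0$ be the set of $\eta\in\Omega$ with $\eta(s)/s\to0$ as $s\to-\infty$. It has full measure, and it is invariant under shifts and scalar multiplication. It is the union of the Borel sets
\[
\Omega_M=\{\eta\in\Omega_0:|\eta(s)|\le M+\tfrac\lambda2|s|\text{ for all }s\le0\},\qquad M=1,2,\dots
\]
For $\eta\in\Omega_0$, let $\mathcal K(\eta)$ be the set of $\eta$-solutions on $\R$ such that $w_\eta(s)|u(s)|_\W\to0$ as $s\to-\infty$, and define
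\[
\A(\eta)=\{u(0):u\in\mathcal K(\eta)\}.
\]
The map $u\mapsto u(t+\cdot)$ is a bijection from $\mathcal K(\eta)$ onto $\mathcal K(\theta_t\eta)$. Therefore
\begin{equation}\label{invar}
S(t,\A(\eta),\eta)=\A(\theta_t\eta),\qquad t\ge0 .
\end{equation}

\begin{prp}\label{compact}
Let $\eta_n\to\eta$, with all these paths in the same $\Omega_M$, and let $t_n\to\infty$. Let $u_n$ be $\eta_n$-solutions on $[-t_n,0]$ such that $w_{\eta_n}(-t_n)|u_n(-t_n)|_\W\to0$. Then a subsequence of $u_n(0)$ converges strongly in $\W$ to a point of $\A(\eta)$.
\end{prp}

\begin{proof}
For $r\le0$ we have $w_{\eta_n}(r)\le e^{M+\lambda r/2}$. Lemma \ref{dissip} on $[-t_n,s]$ therefore gives
\begin{equation}\label{tail}
w_\eta(s)\limsup_n|u_n(s)|_\W\le C_Me^{\lambda s/2},\qquad s\le0 .
\end{equation}
Pass to a diagonal subsequence along which $u_n(-j)$ converges weakly for every integer $j\ge1$. Apply \eqref{cocycle} and Proposition \ref{defect} with the paths $\theta_{-j}\eta_n\to\theta_{-j}\eta$. They show that $u_n(s)$ has a weak limit $u(s)$ for every $s\le0$, and that $u$ is an $\eta$-solution on each $[-j,0]$. Continue $u$ to positive times. By weak lower semi-continuity, $u$ inherits the bound \eqref{tail}, so $u\in\mathcal K(\eta)$. Finally, by \eqref{key}, \eqref{tail} and $\gamma>\lambda$,
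\[
\limsup_n|u_n(0)-u(0)|_\W=e^{-\gamma j-\eta(-j)}\limsup_n|u_n(-j)-u(-j)|_\W\le2C_Me^{-\lambda j/2}.
\]
Let $j\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Set $\A^\epsilon(\omega)=\A(\epsilon\omega)$ for $\omega\in\Omega_0$, and $\A^\epsilon(\omega)=\{0\}$ otherwise. Invariance is \eqref{invar}.

\emph{Step 1: asymptotic compactness and attraction.} Let $D$ be tempered, let $t_n\to\infty$, and let $f_n\in D(\theta_{-t_n}\omega)$. Put $\eta_n=\eta=\epsilon\omega$. For $\omega$ outside a null set that depends only on $D$, we have $w_\eta(-t_n)|f_n|_\W\to0$. By Proposition \ref{compact}, every subsequence of $\varphi^\epsilon(t_n,f_n,\theta_{-t_n}\omega)$ has a further subsequence converging to a point of $\A^\epsilon(\omega)$. This proves asymptotic compactness, and it shows that $\A^\epsilon$ attracts $D$. For a deterministic bounded set $D$ the argument works for every $\eta\in\Omega_0$. In particular $\A(\eta)$ is nonempty, and $\A^0=\A(0)$ attracts bounded sets under the deterministic flow.

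\emph{Step 2: compactness, measurability and upper semi-continuity.} Let $\eta_n\to\eta$ within some $\Omega_M$, and let $a_n\in\A(\eta_n)$. Write $a_n=u_n(0)$ with $u_n\in\mathcal K(\eta_n)$, and choose $t_n\ge n$ such that $w_{\eta_n}(-t_n)|u_n(-t_n)|_\W\le1/n$. By Proposition \ref{compact}, a subsequence of $a_n$ converges to a point of $\A(\eta)$. This has three consequences.
\begin{itemize}
\item Taking $\eta_n=\eta$, we see that $\A(\eta)$ is compact.
\item For each $x\in\W$, the function $\eta\mapsto d(\{x\},\A(\eta))$ is lower semi-continuous on every $\Omega_M$. Hence it is Borel on $\Omega_0$, and $\A^\epsilon$ is a random set.
\item We have $d(\A(\eta_n),\A(\eta))\to0$. If $\omega\in\Omega_0$ and $\epsilon_n\to\epsilon_0$, the paths $\epsilon_n\omega$ and $\epsilon_0\omega$ lie in one $\Omega_M$. Thus $d(\A^{\epsilon_n}(\omega),\A^{\epsilon_0}(\omega))\to0$.
\end{itemize}

\emph{Step 3: uniqueness.} Let $\eta\in\Omega_0$ and $0<\beta<\lambda$, so that $|\eta(s)|\le C+\beta|s|$ for $s\le0$. Letting $s\to-\infty$ in \eqref{diss}, we obtain for $t\ge0$
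\[
d\big(\A(\theta_{-t}\eta)\big)\le C_0\int_{-\infty}^0e^{\lambda r-\eta(r-t)+\eta(-t)}\,dr\le C(\beta,\eta)e^{2\beta t}.
\]
So $\A^\epsilon$ is bounded and tempered. Any other random attractor $\A'$ therefore attracts $\A^\epsilon$, and invariance gives $\A^\epsilon\subset\A'$ almost surely.

Conversely, the random variables $d(\A'(\theta_{-n}\omega))$ are finite and identically distributed. Hence
\[
P\big(d(\A'(\theta_{-n}\omega))\le N\text{ for infinitely many }n\big)\ge P\big(d(\A')\le N\big)\to1\qquad(N\to\infty).
\]
So for almost every $\omega$ there is a ball $B_N\subset\W$ that contains $\A'(\theta_{-n}\omega)$ for infinitely many $n$. For these $n$, invariance gives $\A'(\omega)\subset\varphi^\epsilon(n,B_N,\theta_{-n}\omega)$. Since $\A^\epsilon$ attracts $B_N$, we conclude that $\A'(\omega)\subset\A^\epsilon(\omega)$.
\end{proof}

\end{document}
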